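# A short proof of the classification of subset-constrained inverse matroid problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérczi, Mendoza-Cadena and Soto classified the subset-constrained inverse matroid problems under the $\ell_\infty$- and $\ell_1$-norms. We give a short proof of the whole classification. Five of the problems are governed by a single number, which one run of the greedy algorithm computes. The other two are isotonic regression problems, and one elementary lemma handles both norms. The resulting algorithms are at least as fast as the original ones, and most use only $O(n)$ independence-oracle calls.

## 1. The theorem

Let $M$ be a matroid of rank $r\ge1$ on an $n$-element set $S$, given by an independence oracle. Fix $S_0\subseteq S$ and put $T=S\setminus S_0$. A basis is *inside* if it is contained in $S_0$, and *outside* otherwise. For $x\in\mathbb R^S$, a basis is *$x$-optimal* if it has maximum $x$-weight. Consider the following properties of $x$.

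- **Exists:** some inside basis is $x$-optimal.
- **All:** every inside basis is $x$-optimal.
- **Only:** the $x$-optimal bases are exactly the inside bases.
- **Outside:** some outside basis is $x$-optimal.
- **Not-Exists, Not-All, Not-Only:** the negations of the first three.

Each property defines a problem: given $w\in\mathbb R^S$, find a vector $x$ with the property that minimizes $\|x-w\|$. The classical inverse matroid problem **IM** is the case of Exists, or equally of All, in which $S_0$ is a basis.

In the *integral version* of a problem, both $w$ and $x$ are integer vectors. As in [1], Only and the three negations are posed in the integral version alone, since over the reals their minimum need not be attained. The other problems are posed in both versions.

We assume that an inside basis exists, since otherwise each property holds for all $x$ or for none. For Outside and the three negations we also assume, as in [1], that an outside basis exists. In time bounds, an oracle call counts as one step.

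**Theorem.**

**(i)** *Apart from Exists under $\ell_1$, all these problems have combinatorial polynomial-time algorithms under both norms, with the following bounds.*

| Problem | Norm | Time | Oracle calls | Oracle calls in [1] |
|---|---|---|---|---|
| IM, Exists | $\ell_\infty$ | $O(n\log n)$ | $O(n)$ | $O(n+r\log r)$ |
| Outside | both | $O(n\log n)$ | $O(n)$ | $O(n+r\lvert T\rvert)$ |
| Not-Exists | $\ell_\infty$ | $O(n\log n)$ | $O(n)$ | $O(n+r\lvert T\rvert)$ |
| Not-Exists | $\ell_1$ | $O(n\log n)$ | $O(n)$ | $O(n+r\log r)$ |
| Not-All, Not-Only | both | $O(n\log n)$ | $O(n)$ | $O(n+r(n-r))$ |
| All, Only | $\ell_\infty$ | $O(n\log n+nr)$ | $O(nr)$ | $O(nr)$ |
| IM, All, Only | $\ell_1$ | $O(n^3)$ | $O(nr)$ | $O(nr)$ |

**(ii)** *Given rational $w$ and $k$, it is strongly NP-complete to decide whether some $x$ with $\|x-w\|_1\le k$ satisfies Exists. This holds even for graphic matroids with $w\in\{0,1\}^S$, and also in the integral version.*

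### Previous work

The classification is the main result of Bérczi, Mendoza-Cadena and Soto [1, Table 1], and theirs is the only proof I know. Some cases are older. IM under $\ell_1$ was solved in [2, 3], and for spanning trees it was reduced to the assignment problem in [4]. Only under $\ell_\infty$ was solved by linear programming in [5]. One-sided relatives of Exists were treated in [6, 7].

The proof in [1] goes problem by problem and largely norm by norm, through sixteen lemmas and eight displayed algorithms. It uses symmetric and bijective basis exchange, matroid connectivity, several normal forms for optimal solutions, and total unimodularity. For All and Only under $\ell_1$, it computes a minimum cut in a network with $O(n^2)$ nodes and $O(n^3)$ arcs.

### What is new

The contribution is a simpler proof, which uses none of the tools just listed. The improved bounds are a by-product.

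1. One Lipschitz function, the *margin*, settles the first five rows of the table (Section 3).
2. All and Only are treated as isotonic regression on an $n$-vertex digraph (Section 4). One lemma covers both norms and integrality. The assignment problem, which [1] already needs for IM, replaces the large minimum-cut computation.
3. In the hardness proof, a pigeonhole step replaces the appeal to integrality of optimal solutions (Section 5).

Several ideas are kept from [1]: the uniform and single-element perturbations, the shift by $\chi_T$ for Only, the distance-one case of Not-All, and the Steiner tree gadget. The margin is related to the element tolerances of sensitivity analysis; see [8]. The facts about isotonic regression are known, and we reprove them. The $\ell_\infty$ formula is classical [9], and the link between $\ell_1$ distance and weighted matchings appears in [10, 11].

## 2. Standard tools

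Write $\chi_A$ for the indicator vector of $A$, and $t^+=\max(t,0)$.

A *greedy run* for $x$ is a sequence $e_1,\dots,e_r$ in which each $e_i$ is an $x$-heaviest element not in the flat
$$F_i=\operatorname{cl}\{e_1,\dots,e_{i-1}\}.$$
Ties may be broken arbitrarily. An *exchange* for a basis $B$ is a pair $(e,f)$ with $e\in B$ and $f\notin B$ such that $B-e+f$ is a basis. The only matroid theorem we need is the textbook greedy theorem.

**Greedy theorem.** *For a basis $B$, the following are equivalent:*

- *(a) $B$ is $x$-optimal;*
- *(b) $x(f)\le x(e)$ for every exchange $(e,f)$ for $B$;*
- *(c) $B$ is the set of elements of some greedy run for $x$.*

*Proof.* Clearly (a) implies (b).

Assume (b), list $B$ as $e_1,\dots,e_r$ by nonincreasing weight, and let $f\notin F_i$. For some $j\ge i$, either $f=e_j$ or the circuit in $B+f$ contains $e_j$. In both cases $x(f)\le x(e_j)\le x(e_i)$. This gives (c).

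Assume (c), and list any basis as $b_1,\dots,b_r$ by nonincreasing weight. One of $b_1,\dots,b_i$ is not in $F_i$, so $x(e_i)\ge x(b_i)$. Summing over $i$ gives (a). ∎

We cite two further classical results. Both are also used in [1].

**Hungarian method** [12, Chapter 17]. Given a nonnegative $n\times n$ matrix $c$, one can find vectors $a,b\ge0$ that minimize $\sum_u a(u)+\sum_v b(v)$ subject to $a(u)+b(v)\ge c_{uv}$ for all $u,v$. The algorithm is strongly polynomial, takes $O(n^3)$ steps, and returns integer vectors when $c$ is integral.

**Steiner tree** [13, problem ND12]. Given a connected graph $(V,E)$, a set of terminals and an integer $0\le k<|V|$, it is NP-complete to decide whether some tree with at most $k$ edges contains all the terminals.

## 3. The margin

For a flat $F\ne S$, define the *gap* at $F$ by
$$g_x(F)=\max_{e\in S_0\setminus F}x(e)-\max_{f\in T\setminus F}x(f).$$
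The set $S_0\setminus F$ is nonempty because $S_0$ spans $M$. If $T\subseteq F$, the gap is $+\infty$. The *margin* of $x$ is
$$\mu(x)=\min_{F\ne S}g_x(F).$$
If an outside basis exists, then $T\not\subseteq\operatorname{cl}\emptyset$, so the margin is finite.

**Lemma 1.**

- *(a) If $e_1,\dots,e_r$ is any greedy run for $x$ in the restriction $M|S_0$, then $\mu(x)=\min_i g_x(F_i)$, where the closures $F_i$ are taken in $M$.*
- *(b) Some $x$-optimal basis is inside if and only if $\mu(x)\ge0$. Every $x$-optimal basis is inside if and only if $\mu(x)>0$.*

*Proof.* (a) Given a flat $F\ne S$, let $e_i$ be the first element of the run not in $F$. Then $F_i\subseteq F$. The first maximum in the gap equals $x(e_i)$ for both flats, and the second is no larger for $F$ than for $F_i$. Hence $g_x(F)\ge g_x(F_i)$.

(b) By the greedy theorem, the question is whether some, or every, greedy run in $M$ stays in $S_0$. A run that has so far spanned $F$ *may* take its next element from $S_0$ exactly when $g_x(F)\ge0$. It *must* do so exactly when $g_x(F)>0$. This proves both "if" statements.

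Conversely, a run that stays in $S_0$ is a greedy run in $M|S_0$ with all $g_x(F_i)\ge0$. If no run can leave $S_0$, these gaps are all positive. Now apply (a). ∎

Call $x$ *level* if all inside bases have the same $x$-weight. Lemma 1(b) gives
$$
\begin{aligned}
\text{Exists}&\iff\mu(x)\ge0, &\qquad \text{All}&\iff x\text{ is level and }\mu(x)\ge0,\\
\text{Outside}&\iff\mu(x)\le0, &\qquad \text{Only}&\iff x\text{ is level and }\mu(x)>0.
\end{aligned}\tag{1}
$$

**Computing the margin.** Sort $S_0$ and $T$ into two lists by nonincreasing $w$-weight. At step $i=1,\dots,r$, repeatedly delete the head of each list while it lies in $F_i$. The remaining heads give $e_i$ and $g_w(F_i)$, with gap $+\infty$ if the list for $T$ is empty. There are at most $n+2r$ membership tests, each needing at most one oracle call.

By Lemma 1(a), in $O(n\log n)$ time and $O(n)$ calls we obtain:

- the margin $m=\mu(w)$ and a heaviest inside basis $B$;
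- if $m$ is finite, a flat $F^*$ with gap $m$ and a heaviest element $f^*$ of $T\setminus F^*$.

A second run, for $-w$, gives a lightest inside basis and so decides whether $w$ is level. Thus all seven properties can be tested within these bounds.

**Lemma 2.** *Suppose that $m=\mu(w)$ is finite, and let $\sigma=\chi_{S_0}-\chi_T$.*

- *(a) For every $x$, we have $|\mu(x)-m|\le2\|x-w\|_\infty$ and $|\mu(x)-m|\le\|x-w\|_1$.*
- *(b) For $t\ge0$, we have $\mu(w\pm t\sigma)=m\pm2t$ and $\mu(w+t\chi_{f^*})\le m-t$.*

*Proof.* The margin is built from the differences $x(e)-x(f)$, with $e\in S_0$ and $f\in T$, by taking maxima and minima over fixed index sets. In passing from $w$ to $x$, each difference changes by at most $2\|x-w\|_\infty$ and by at most $\|x-w\|_1$. This proves (a).

Adding $\pm t\sigma$ changes every gap by $\pm2t$. Adding $t\chi_{f^*}$ lowers the gap at $F^*$ by $t$. This proves (b). ∎

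In each of the following problems, we return $w$ if it already has the required property. So assume that it does not.

### Exists, Outside and Not-Exists

By (1), the margin is finite, and the task is exactly to move it as follows.

- For Exists, raise it by at least $d=-m$.
- For Outside, lower it by at least $d=m$.
- For Not-Exists, lower it by at least $d=m+1$, since integer vectors have integer margins.

By Lemma 2(a), this costs at least $d/2$ under $\ell_\infty$ and at least $d$ under $\ell_1$.

By Lemma 2(b), the vector $w\pm(d/2)\sigma$ attains the $\ell_\infty$ bound, with the plus sign for Exists and the minus sign otherwise. In the integral version distances are integers, so we replace $d/2$ by $\lceil d/2\rceil$ in both the bound and the solution. For Outside and Not-Exists, the vector $w+d\chi_{f^*}$ attains the $\ell_1$ bound, and it is integral when $w$ is.

### Not-All and Not-Only

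Since $w$ lacks the required property, it is level. Using at most $n$ calls, check whether $S_0\setminus B$ contains an element $s$ that is not a loop.

If it does, then $s$ lies in an inside basis, and this basis is heavier than $B$ under $w+\chi_s$. So $w+\chi_s$ is not level, and it satisfies both Not-All and Not-Only. Its distance from $w$ is $1$ in both norms, which is the least possible for an integer vector other than $w$.

If it does not, then $B$ is the only inside basis and every vector is level. By (1), Not-All is then Not-Exists, and Not-Only is integral Outside. Both were solved above.

This proves the first five rows of the table.

## 4. All and Only

Adding $\chi_T$ to a vector lowers its margin by $1$ and does not affect whether it is level. By (1), an integer vector $x$ therefore satisfies Only if and only if $x+\chi_T$ satisfies All. To solve Only for $w$, we solve integral All for $w+\chi_T$ and subtract $\chi_T$. It remains to solve All, which includes IM.

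Fix an inside basis $B$. Property All says that $B$ is both a heaviest basis of $M$ and a lightest basis of $M|S_0$. Using $O(nr)$ oracle calls, build a digraph on $S$ as follows. For each exchange $(e,f)$ for $B$, add the arc $f\to e$. If $f\in S_0$, also add the arc $e\to f$.

Write $u\preceq v$ if $v$ is reachable from $u$, allowing $u=v$. Apply part (b) of the greedy theorem to $(M,x)$ and to $(M|S_0,-x)$. It shows that $x$ satisfies All if and only if $x$ is *monotone*:
$$x(u)\le x(v)\qquad\text{whenever }u\preceq v.$$

**Lemma 3.** *Let $a,b\in\mathbb R^S$. There is a monotone $x$ with $w-a\le x\le w+b$ if and only if*
$$a(u)+b(v)\ge w(u)-w(v)\qquad\text{whenever }u\preceq v.\tag{2}$$
*In that case one such vector is*
$$x(v)=\max_{u\preceq v}\bigl(w(u)-a(u)\bigr).\tag{3}$$

*Proof.* If such an $x$ exists and $u\preceq v$, then $w(u)-a(u)\le x(u)\le x(v)\le w(v)+b(v)$.

Conversely, the vector (3) is monotone by transitivity. It is at least $w-a$ by reflexivity, and at most $w+b$ by (2). ∎

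**The $\ell_\infty$-norm.** Let $h(v)=\max_{u\preceq v}w(u)$. Apply Lemma 3 with $a$ and $b$ both equal to a constant $\delta$. The least feasible $\delta$ is
$$\delta=\tfrac12\max_v\bigl(h(v)-w(v)\bigr),$$
and $x=h-\delta$ is optimal. In the integral version, round $\delta$ up.

To compute $h$, scan the vertices by nonincreasing weight. From each unlabelled vertex $u$, search through the unlabelled vertices and give every vertex reached the label $w(u)$. The labelled set is closed under reachability after each search, so the labels equal $h$. Each arc is examined once, and the total time is $O(n\log n+nr)$.

**The $\ell_1$-norm.** Let $c_{uv}=(w(u)-w(v))^+$ if $u\preceq v$, and $c_{uv}=0$ otherwise. The Hungarian method finds $a,b\ge0$ that satisfy (2) and have minimum total sum $\tau$.

By Lemma 3, the vector (3) is monotone and satisfies $|x(v)-w(v)|\le a(v)+b(v)$ for every $v$. Hence $\|x-w\|_1\le\tau$.

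For any monotone $y$, Lemma 3 shows that the pair $(w-y)^+,(y-w)^+$ satisfies (2). Its total sum is $\|y-w\|_1$, so $\|y-w\|_1\ge\tau$.

Thus $x$ is optimal, and it is integral when $w$ is. Computing $\preceq$ and running the Hungarian method take $O(n^3)$ time. For IM, all arcs go from $S\setminus B$ to $B$, so the nonzero entries of $c$ form a bipartite graph with $O(nr)$ edges, as in [1].

This completes the proof of part (i).

## 5. Hardness of Exists under $\ell_1$

The problem is in NP: guess an inside basis and solve IM for it by Section 4.

Take a Steiner tree instance $(V,E)$ with terminals $t_0,\dots,t_q$ and bound $k$. Let $S_0=E$, and give these edges weight $w=0$. For each $j=1,\dots,q$, add a bundle of $(k+1)^2$ new parallel edges $t_0t_j$ of weight $w=1$. Let $M$ be the graphic matroid of the enlarged graph, and keep $k$ as the budget. This instance has polynomial size.

Suppose that a tree $R\subseteq E$ with at most $k$ edges contains all the terminals. Put $x=w+\chi_R$, so that $\|x-w\|_1\le k$. A greedy run for $x$ may begin with the edges of $R$. These span every new edge, so the run stays in $E$. Hence the integer vector $x$ satisfies Exists.

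Conversely, let $x$ be a real vector with $\|x-w\|_1\le k$, and let $B\subseteq E$ be an $x$-optimal spanning tree. In each bundle, some edge has changed in weight by at most $k/(k+1)^2<1/(k+1)$. That edge has $x$-weight greater than $k/(k+1)$.

Since $B$ is optimal, every edge on the $t_0$–$t_j$ path in $B$ also has $x$-weight greater than $k/(k+1)$. These edges have $w$-weight $0$, so any $k+1$ of them would contribute more than $k$ to $\|x-w\|_1$. The union of the paths is therefore a tree with at most $k$ edges that contains all the terminals.

All weights are $0$ or $1$, and $k<|V|$, so the hardness is strong. This proves part (ii) in both versions. ∎

**Remark on two examples in [1].** Our algorithms give smaller values than two figure captions in [1]. In Figure 6 the optimum is $18$ rather than $19$: give weight $1$ to $ab,ef,ac,ae,ce$, weight $3$ to $db,df,bf$, and weight $6$ to $cd$. In Figure 10 it is $1$ rather than $2$, because the weights of Figure 8 already satisfy Not-Exists. These slips do not affect the classification.
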